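\documentclass[a4paper]{amsart}
\usepackage{a4wide,amssymb}

\title{Graph cohomology and anomalies of finite dimensional unimodular $L_\infty$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GRT}{\mathrm{GRT}_1}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Sym}{Sym}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\begin{abstract}
We prove that every nonzero cohomology class of Kontsevich's graph complex is nonzero on some finite dimensional unimodular $L_\infty$-algebra with an odd invariant pairing. Hence the Grothendieck--Teichm\"uller group $\GRT$ acts faithfully on gauge classes of finite dimensional homotopy Poisson structures and of solutions of the quantum master equation, and a stable formality morphism is determined up to homotopy by the quantizations it produces. For the tetrahedron and the other wheel classes a Poisson bracket in one even and five odd variables suffices, and its star product depends on the formality morphism. We also show that unimodularity does not imply Batalin--Vilkovisky quantizability: the first anomaly can occur at any loop order.
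\end{abstract}

\maketitle

\section{Introduction}

Many constructions in deformation theory are sums over graphs with directed cycles. A cycle stands for a trace, so such a formula makes sense in every finite dimension. Wheeled props organize these formulae, and their cohomology lists the universal obstructions and symmetries. A class may, however, be nonzero in a graph complex and still vanish on every individual finite dimensional structure. Invariant theory shows only that it is nonzero on a universal family, whose base is a non-reduced dg scheme. For the smallest wheel there is no difficulty. It gives the characteristic class $[\Div Q]$ of Gran{\aa}ker \cite{Gra}, which obstructs unimodularity of an $L_\infty$-algebra and is nonzero for the nonabelian Lie algebra of dimension two. Here we settle the same question for all classes of Kontsevich's graph complex, and for all higher obstructions of the Batalin--Vilkovisky formalism.

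Kontsevich \cite{Kon97} associated to graph cocycles certain flows on the space of Poisson structures, the first being the tetrahedral flow. By Willwacher's theorem \cite{Wil15} they integrate to an action of the prounipotent Grothendieck--Teichm\"uller group $\GRT$. This action describes how deformation quantization depends on the formality morphism \cite{Dol}, and it extends to the quantum master equation \cite{MW}. It is known to be faithful on universal formulae \cite{Wil15,Dol,AM}. Much less is known about individual structures. Dolgushev, Rogers and Willwacher \cite{DRW} showed that the wheel classes act on the cohomology of polyvector fields on an algebraic variety by contraction with components of the Chern character. These operators can be nonzero, but they commute. On the Poisson brackets for which the flows have been computed they are coboundaries, and the search for a nontrivial example is posed as a problem in \cite[\S7]{Kis} and again in \cite{JK}.

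Our main result, Theorem \ref{thm:main}, gives an explicit sequence of finite dimensional, polynomial, divergence-free homotopy Poisson structures which detects all of graph cohomology. It follows that only the identity of $\GRT$ fixes all their gauge classes. For the wheel classes, Theorem \ref{thm:bracket} gives an honest Poisson bracket. It has one even variable $h$ and five odd variables $\theta_1,\dots,\theta_4,\eta$, and its nonzero values on generators are
\begin{equation}\label{eq:bracket}
[h,\theta_i]=\lambda_i\theta_i,\qquad [\eta,\eta]=h^m\theta_1\theta_2\theta_3\theta_4,\qquad \lambda=(1,1,1,-3),\quad m\geq3.
\end{equation}
To our knowledge this is the first Poisson bracket whose tetrahedral flow is not a coboundary. Two limits of these results should be stated. The problem in \cite{Kis} concerns ordinary manifolds, which we do not treat: our examples need odd variables or nilpotent constants. Also, our proof of faithfulness on all of $\GRT$ uses higher brackets, and we do not know whether binary ones suffice.

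The second subject is quantization in the sense of Batalin and Vilkovisky. For theories of BF type, unimodularity is the only condition needed at any loop order \cite{Mnev,BL}. Theorem \ref{thm:anomaly} shows that in general no finite number of loops suffices. For each $r\geq2$ there is a unimodular $L_\infty$-algebra with odd pairing, of dimension $(4r-1|4r-1)$, which can be quantized to $r-1$ loops but not to $r$.

All three constructions use nilpotent elements of a Grassmann algebra to remove an unwanted term from the master equation while keeping the class in question. Several ingredients are borrowed. The passage from graphs to Lie algebra chains is Kontsevich's \cite{Kon93,CV}. So is the action of the odd wheels on Casimir functions of a Lie algebra \cite{Kon99}. The device of multiplying a Casimir function by a constant bivector appears in Willwacher's \cite{Wil07}.

Throughout, $\kk$ is a field of characteristic zero and $[N]=\{1,\dots,N\}$. Polynomial algebras are supercommutative, $|f|$ is the parity of $f$, derivatives act from the left and the Koszul sign rule is in force.

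Section 2 recalls master functions, the graph complex and formality morphisms. Section 3 treats the bracket \eqref{eq:bracket}. Section 4 proves the main theorem, and Section 5 draws the consequences for $\GRT$. Section 6 constructs the higher anomalies.

\section{Recollection of master functions and graph complexes}

\subsection{Master functions and unimodularity}

Take finitely many variables $y^\alpha$, each even or odd, and \emph{conjugate} variables $y_\alpha^*$ of the opposite parities. Let $\cO$ be the algebra of polynomials, and $\hO$ that of formal power series, in all of them. Put
\[
\Delta=\sum_\alpha\frac{\partial^2}{\partial y^\alpha\partial y^*_\alpha},\qquad
\{f,g\}=\Delta(fg)-(\Delta f)g-(-1)^{|f|}f\Delta g .
\]
The bracket is odd and graded symmetric. It is a Lie bracket after a change of parity, and $\ker\Delta$ is closed under it. For even $S$ we have
\begin{equation}\label{eq:Q}
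Q_S:=\{S,-\}=\sum_\alpha\left(\frac{\partial S}{\partial y^\alpha}\frac{\partial}{\partial y_\alpha^*}+\frac{\partial S}{\partial y_\alpha^*}\frac{\partial}{\partial y^\alpha}\right).
\end{equation}

\begin{definition}
A \emph{master function} is an even $S$ with $\{S,S\}=0$. Then $Q_S^2=0$, and $H(S)$ denotes the cohomology of $(\hO,Q_S)$. We call $S$ \emph{strictly unimodular} if $\Delta S=0$.
\end{definition}

Since we allow formal primitives, a polynomial which is nonzero in $H(S)$ has no polynomial, analytic or smooth primitive either.

A master function has two interpretations. First, if $S$ has no linear term, then $Q_S$ is a homological vector field vanishing at the origin. It defines a $\mathbb Z/2$-graded $L_\infty$-algebra with an odd invariant pairing. Since $\Div Q_S=2\Delta S$, its characteristic class in the sense of \cite{Gra} is $2[\Delta S]\in H(S)$. If $S$ is strictly unimodular, the constant volume form is invariant and $S$ solves the \emph{quantum master equation}
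\begin{equation}\label{eq:QME}
\hbar\Delta S+\tfrac12\{S,S\}=0 .
\end{equation}

Second, reading $y_\alpha^*$ as $\partial/\partial y^\alpha$ identifies $\cO$ with the algebra of polyvector fields, and our bracket with the Schouten bracket up to sign. A master function which is quadratic in the starred variables is a Poisson bracket on $\kk[y]$. If the $y^\alpha$ are $\mathbb Z$-graded, compatibly with parity, we put $\deg y_\alpha^*=1-\deg y^\alpha$. A master function of degree $2$ is then a \emph{homotopy Poisson structure}, and its part of order $j$ in the starred variables is the $j$-ary bracket.

Let $t$ be a formal parameter. Two master functions in $t\hO[[t]]$ are \emph{gauge equivalent} if they are related by $\exp\{v,-\}$ for some odd $v\in t\hO[[t]]$.

\begin{lemma}\label{lem:leading}
Let $S\in\cO$ be a master function and $N\geq2$. If $tS+t^NF+O(t^{N+1})$ is gauge equivalent to $tS$, then $F$ vanishes in $H(S)$.
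\end{lemma}

\begin{proof}
For $v=t^jv_j+O(t^{j+1})$ we have $\exp\{v,-\}(tS)=tS+t^{j+1}\{v_j,S\}+O(t^{j+2})$. If $v$ gives the equivalence and $j<N-1$, then $\{v_j,S\}=0$, so $\exp\{-t^jv_j,-\}$ fixes $tS$. Precomposing with it increases $j$, by the Campbell--Hausdorff formula. We may therefore take $j=N-1$, and then $F=Q_Sv_{N-1}$.
\end{proof}

\subsection{The graph complex}

A \emph{graph} has no loops, no multiple edges and no vertex of valence less than three. It need not be connected. Let $\cG_{N,l}$ be spanned by the graphs with $N$ vertices and $l$ ordered edges $e_1,\dots,e_l$. Isomorphic graphs are identified, and a permutation of the edges acts by its sign. The boundary is
\[
\partial\Gamma=\sum_j(-1)^{j-1}\Gamma/e_j ,
\]
where a contraction which creates a double edge counts as zero. Thus edges lying in a triangle do not contribute. Kontsevich's graph complex is the dual complex, and $H^{N,l}$ denotes its cohomology at $\cG_{N,l}^*$.

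View $\cO^{\otimes N}$ as the polynomial algebra on $N$ copies of the variables, and let $\mu:\cO^{\otimes N}\to\cO$ be the product. For distinct $a,b\in[N]$ put
\[
\Delta_{ab}=\sum_\alpha\left(\frac{\partial^2}{\partial y^\alpha_{(a)}\partial y^*_{\alpha(b)}}+\frac{\partial^2}{\partial y^*_{\alpha(a)}\partial y^\alpha_{(b)}}\right).
\]
These operators are odd and anticommute, and $\{f,g\}=\mu\Delta_{12}(f\otimes g)$. A cochain $\gamma\in\cG_{N,l}^*$ defines a graded symmetric operation
\begin{equation}\label{eq:operation}
\gamma(f_1,\dots,f_N)=\sum_\Gamma\gamma(\Gamma)\,\mu\Delta_{e_l}\cdots\Delta_{e_1}(f_1\otimes\cdots\otimes f_N).
\end{equation}
The sum is over the graphs with vertex set $[N]$ and $l$ edges, each taken with one ordering of its edges. In words, every edge removes a variable at one end and its conjugate at the other. We write $\gamma(S)=\gamma(S,\dots,S)/N!$. For a master function $S$, the assignment $\gamma\mapsto\gamma(S)$ sends cocycles to $Q_S$-cocycles and coboundaries to coboundaries \cite{Kon97,Wil15}. So it defines maps $H^{N,l}\to H(S)$.

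A \emph{cocycle of weight $g$} is a cocycle supported on connected graphs with $g+1$ vertices and $2g$ edges. By \cite{Wil15}, the classes of sums $\gamma=\sum_{g\geq3}\gamma_g$ of such cocycles form the Lie algebra of $\GRT$. The element $\exp\gamma$ acts on gauge classes of master functions in $t\cO[[t]]$ as the time one map of the flow
\begin{equation}\label{eq:flow}
\dot S=\sum_g\gamma_g(S).
\end{equation}

\begin{example}
The wheel $W_g$ consists of a $g$-gon and a hub joined to all its vertices. Every edge lies in a triangle, so $\partial W_g=0$. For even $g$ a reflection shows that $W_g=0$. For each odd $g\geq3$ there is a cocycle of weight $g$ which is nonzero on $W_g$, corresponding to the element $\sigma_g$ of the Grothendieck--Teichm\"uller Lie algebra \cite{Wil15}. For $g=3$ it is dual to the tetrahedron, and \eqref{eq:flow} is the tetrahedral flow.
\end{example}

\subsection{Formality morphisms}\label{sec:formality}

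A \emph{stable formality morphism} $U$ is an $L_\infty$-quasi-isomorphism from polyvector fields to polydifferential operators which is given, on all graded affine spaces at once, by a sum over directed graphs \cite{Kon03,CF,Dol}. Each Drinfeld associator gives one. It sends a master function $S\in t\cO[[t]]$ to a Maurer--Cartan element $U_*S$ of the Hochschild complex, the \emph{quantization} of $S$. This is an $A_\infty$-deformation of $\kk[y]$, and a star product if $S$ is a bivector. Since $U$ is a quasi-isomorphism, master functions with equivalent quantizations are gauge equivalent.

We use Dolgushev's theorem \cite{Dol}, combined with the comparison of graph complexes in \cite{Wil15,DR}. It says that precomposition with the $L_\infty$-automorphisms $\exp\gamma$ gives a simply transitive action of $\GRT$ on the homotopy classes of stable formality morphisms. In particular, if $U'$ is homotopic to $U\circ\exp\gamma$ and $U'_*S$ is equivalent to $U_*S$, then $\exp\gamma$ fixes the gauge class of $S$.

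\section{A Poisson bracket with nontrivial tetrahedral flow}

Let $h$ be even and $\theta_1,\dots,\theta_4,\eta$ odd. Put $\Theta=\theta_1\theta_2\theta_3\theta_4$ and $\lambda=(1,1,1,-3)$. For a polynomial $\varphi(h)$ define
\[
\pi_\varphi=A+B,\qquad A=h^*\sum_{i=1}^4\lambda_i\theta_i\theta_i^*,\qquad B=\varphi(h)\,\Theta\,(\eta^*)^2 .
\]
For $\varphi=h^m$ this is the bivector of \eqref{eq:bracket}, up to normalization. It has degree $2$ if $\deg h=0$, $\deg\theta_4=-1$ and the other odd variables have degree $1$.

\begin{proposition}\label{prop:wheel}
The bivector $\pi_\varphi$ is a strictly unimodular master function. For every cocycle $\gamma$ of weight $g$,
\[
\gamma(\pi_\varphi)=\pm\frac{\gamma(W_g)}{g}\Big(\sum_i\lambda_i^g\Big)\,\varphi^{(g)}(h)\,\Theta\,(\eta^*)^2,
\]
where the sign depends only on $g$ and the ordering of the edges of $W_g$.
\end{proposition}

\begin{proof}
We have $\{A,A\}=0$, because $A$ is divisible by the odd variable $h^*$ and does not contain $h$. Since $B$ contains no pair of conjugate variables, $\{B,B\}=\Delta B=0$. In $\{A,B\}$, pairing $h^*$ with $h$ gives terms divisible by $\theta_i\Theta=0$, and pairing the $\theta_i^*$ with the $\theta_i$ gives a multiple of $\sum\lambda_i=0$. Also $\Delta A$ is a multiple of $\sum\lambda_i$.

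Now expand \eqref{eq:operation}, placing $A$ or $B$ at each vertex, and consider a nonzero term. As $\eta$ does not occur, no edge removes $\eta^*$. So every edge removes exactly one of the variables $h^*,\theta_i^*$, and does so at an $A$-vertex. Since $A$ is cubic, an $A$-vertex is trivalent and loses all three of its variables. There are $2g$ edges, so there are $g$ vertices of type $A$ and one of type $B$, which we call the hub.

Each $h^*$ is paired with an $h$, which occurs only at the hub. The $g$ variables $\theta$ at the $A$-vertices use up all $g$ variables $\theta^*$. Hence the remaining edges form disjoint oriented cycles through the $A$-vertices, and the index $i$ is constant along each cycle. The graph is thus a union of wheels with a common hub.

Suppose there are at least two wheels. Split the hub into two vertices joined by a new edge, with at least one whole wheel on each side. All other edges still lie in triangles, so the boundary of the new graph is the old one, up to sign. The cocycle $\gamma$ therefore vanishes on it.

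What remains is one term for each choice of a hub and of a cyclic order on the other vertices. These $(g+1)(g-1)!$ choices are related by permutations of the vertices. Since $A$ and $B$ are even, they all contribute the same quantity $\pm\gamma(W_g)\sum_i\lambda_i^g\,\varphi^{(g)}\Theta(\eta^*)^2$. Division by $(g+1)!$ gives the formula.
\end{proof}

\begin{thm}\label{thm:bracket}
Let $m\geq3$ and $\pi=\pi_{h^m}$.
\begin{enumerate}
\item[i)] For each odd $g$ with $3\leq g\leq m$, let $\gamma_g$ be a cocycle of weight $g$ with $\gamma_g(W_g)\neq0$. Then the classes $\gamma_g(\pi)$ are linearly independent in $H(\pi)$. In particular, the tetrahedral flow at $\pi$ is not a Poisson coboundary.
\item[ii)] An element $\exp\sum_g\gamma_g$ of $\GRT$ fixes the gauge class of $t\pi$ if and only if $\gamma_g(W_g)=0$ for all odd $g\leq m$.
\end{enumerate}
\end{thm}

\begin{proof}
All first partial derivatives of $\pi$ lie in the ideal
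\[
J=(h^{m-1},h^*,\theta_1^*,\dots,\theta_4^*)\subset\hO .
\]
By \eqref{eq:Q}, so does every coboundary. For odd $g\geq3$ we have $\sum\lambda_i^g=3-3^g\neq0$. Hence $\gamma_g(\pi)$ is a nonzero multiple of $h^{m-g}\Theta(\eta^*)^2$. These monomials are linearly independent modulo $J$, which proves i).

By Proposition \ref{prop:wheel}, the flow \eqref{eq:flow} preserves the family $t\pi_\varphi$ with $\varphi\in\kk[h][[t]]$. On this family it reads $\dot\varphi=\sum_gc_gt^g\varphi^{(g)}$, where $c_g$ is a nonzero multiple of $\gamma_g(W_g)$. If $c_g=0$ for all $g\leq m$, then $h^m$ is fixed. Otherwise let $g\leq m$ be minimal with $c_g\neq0$. The image of $t\pi$ is then $t\pi+t^{g+1}\gamma_g(\pi)+O(t^{g+2})$, which is not gauge equivalent to $t\pi$ by i) and Lemma \ref{lem:leading}.
\end{proof}

Together with Section \ref{sec:formality} this gives the following.

\begin{corollary}
Suppose two stable formality morphisms differ by $\exp\sum_g\gamma_g$, with $\gamma_g(W_g)\neq0$ for some $g\leq m$. Then they quantize the bracket \eqref{eq:bracket} to inequivalent star products.
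\end{corollary}

The odd variables can be traded for nilpotent constants. For the tetrahedron, the absence of a universal trivializing formula was found by direct calculation in \cite{BBK}.

\begin{corollary}
Let $\gamma$ be a cocycle of weight $g$ with $\gamma(W_g)\neq0$. There are a finite dimensional commutative $\kk$-algebra $R$ and an $R$-linear Poisson bracket $\pi$ on $R[x^1,\dots,x^n]$, with $R$ and all $x^i$ even, such that $\gamma(\pi)$ is not the coboundary of an $R$-linear vector field.
\end{corollary}

\begin{proof}
Let $P$ be the space of bivectors on $\kk^n$ with coefficients of degree at most $g+4$. Let $R$ be the quotient of $\Sym P^*$ by the Jacobi identity and by all elements of degree greater than $g+1$. Suppose the tautological bracket over $R$ has a trivializing vector field. Taking homogeneous parts and lifting to $\Sym P^*$, we obtain an identity
\[
\gamma(\pi)\equiv\{\pi,v(\pi)\}+K(\pi,\{\pi,\pi\})\qquad\text{for all }\pi\in P,
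\]
modulo terms of order greater than four in $x$. Here $v$ is polynomial of degree $g$, with values in vector fields whose coefficients have degree at most five. The map $K$ has degree $g-1$ in its first argument and is linear in the second.

Since $GL_n$ is reductive, we may take $v$ and $K$ equivariant. The number of tensor indices involved is bounded in terms of $g$. So for large $n$ the fundamental theorems of invariant theory show that $v$ and $K$ are linear combinations of index contractions, and that the identity is an identity between contraction patterns. Forming its terms produces no trace of the identity matrix, so it holds on every superspace. Applied to $\pi_{h^g}$, it says that the monomial $\Theta(\eta^*)^2$ occurs in a coboundary. This is impossible, as coboundaries lie in the monomial ideal $J$.
\end{proof}

\section{Realization of graph cohomology}

Fix $d\geq2$. We construct one master function which detects $H^{N,l}$ whenever $l-N\leq d$. Since $3N\leq2l$, the graphs concerned have at most $3d$ edges.

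Take even variables $x^1,\dots,x^{3d}$ of degree $0$ and their conjugates. For $j\geq1$ let $\fn_j$ be the space of polynomials $f(x,x^*)$, homogeneous of order $j+2$, with $\Delta f=0$. We call $j$ the \emph{level}. Then $\{\fn_i,\fn_j\}\subset\fn_{i+j}$. Discarding the levels above $2d$, we obtain a finite dimensional nilpotent Lie superalgebra with odd bracket,
\[
\fn=\fn_1\oplus\cdots\oplus\fn_{2d}.
\]
Its Chevalley--Eilenberg chain complex is $\Sym\fn$. In total level at most $2d$ nothing has been discarded, and the boundary is induced by $\sum_{a<b}\mu_{ab}\Delta_{ab}$, where $\mu_{ab}$ multiplies the factors $a$ and $b$.

For $\gamma\in\cG_{N,l}^*$ define a cochain $c_\gamma:\Sym^N\fn\to\kk$ by evaluating \eqref{eq:operation} at the origin. A vertex of valence $v$ must then carry a polynomial of order $v$, so $c_\gamma$ is supported in total level $2(l-N)$. The next lemma is a divergence-free version of one half of Kontsevich's theorem \cite{Kon93,CV}.

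\begin{lemma}\label{lem:cycle}
Let $l-N\leq d$. If $\gamma\in\cG_{N,l}^*$ is a cocycle and not a coboundary, then $c_\gamma$ is not a coboundary.
\end{lemma}

\begin{proof}
For an edge $e=\{a,b\}$ and an index $i$ put
\[
u_e^i=\tfrac12\big(x^i_{(a)}x^*_{i(b)}+x^*_{i(a)}x^i_{(b)}\big).
\]
This element is odd, and $\Delta_eu_e^i=1$. For a graph $\Gamma$ on $[N]$ with edges $e_1,\dots,e_l$ and an injection $\iota:[l]\to[3d]$, let
\[
u(\Gamma,\iota)=u_{e_1}^{\iota(1)}\cdots u_{e_l}^{\iota(l)}.
\]
This is a sum of tensor products of monomials. The monomial at a vertex has order equal to the valence, and no index occurs in it twice, so it lies in $\fn$. Let $u(\Gamma)\in\Sym^N\fn$ be the class of the average of $u(\Gamma,\iota)$ over all $\iota$. Its total level is $2(l-N)\leq2d$. It is invariant under relabelling the vertices and alternating in the edges, so $u$ is defined on $\cG_{N,l}$. By alternation, the same formula gives zero if there is a double edge.

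Each index occurs in at most one factor of $u(\Gamma,\iota)$. Hence $\Delta_{ab}$ kills $u(\Gamma,\iota)$ unless $\{a,b\}$ is an edge, and $\Delta_{e_j}$ deletes the $j$th factor with the sign $(-1)^{j-1}$. Multiplying the tensor factors at the ends of $e_j$ contracts that edge. Averaging over $\iota$ gives
\[
\partial u(\Gamma)=u(\partial\Gamma).
\]
For the same reason, only the term $\Gamma$ of the sum \eqref{eq:operation} is nonzero on $u(\Gamma,\iota)$, and
\[
c_\gamma(u(\Gamma))=\gamma(\Gamma).
\]
Since $\gamma$ is not a coboundary, there is a cycle $z\in\cG_{N,l}$ with $\gamma(z)\neq0$. Then $u(z)$ is a cycle on which $c_\gamma$ does not vanish.
\end{proof}

Choose a basis $\{H_a\}$ of $\fn$ which is homogeneous in $x$ and in $x^*$ separately. Introduce variables $b^a$ of degree $2-\deg H_a$. Put $\Omega=\sum_ab^aH_a$, and let $\Omega_j$ be its part with $H_a\in\fn_j$. The Chevalley--Eilenberg cochain algebra of $\fn$ is $\kk[b]$, an $N$-cochain $c$ corresponding to $c(\Omega,\dots,\Omega)/N!$. Its differential is, up to sign, the derivation $Q$ defined by
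\begin{equation}\label{eq:CE}
Q\Omega_j+\tfrac12\sum_{0<i<j}\{\Omega_i,\Omega_{j-i}\}=0\qquad(1\leq j\leq2d).
\end{equation}
Let
\[
S_\fn=\sum_ab_a^*\,Q(b^a)
\]
be the BF action of $\fn$. It is a master function, since $Q^2=0$. By \eqref{eq:Q}, $\{S_\fn,-\}$ equals $Q$ on functions which do not contain the $b_a^*$.

The sum $S_\fn+\Omega$ fails to be a master function because of the discarded brackets. We remove them by a nilpotent rescaling. Take odd variables $\theta_1,\dots,\theta_{4d}$, of degrees alternately $1$ and $-1$, and put
\[
\eps=\sum_{i=1}^{2d}\theta_{2i-1}\theta_{2i},\qquad\text{so that}\qquad\eps^{2d}\neq0,\quad\eps^{2d+1}=0 .
\]
Finally, take a variable $\eta$ of degree $1$. Its conjugate $\eta^*$ has degree $0$, and serves only to make all brackets at least binary.

\begin{definition}
In the variables $x,b,\theta,\eta$ and their conjugates, let
\[
\omega=\sum_{j=1}^{2d}\eps^j\Omega_j,\qquad\Pi_d=(\eta^*)^2\,(S_\fn+\omega).
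\]
\end{definition}

\begin{thm}\label{thm:main}
The polynomial $\Pi_d$ is a strictly unimodular homotopy Poisson structure, and the map
\[
\bigoplus_{l-N\leq d}H^{N,l}\longrightarrow H(\Pi_d),\qquad\gamma\longmapsto\gamma(\Pi_d),
\]
is injective.
\end{thm}

\begin{proof}
By construction $\Pi_d$ has degree $2$. It contains neither $\eta$ nor the $\theta_i^*$. So $\eta^*$ and the $\theta_i$ behave as constants when we compute $\Delta\Pi_d$, $\{\Pi_d,\Pi_d\}$ or $\gamma(\Pi_d)$. We have
\[
\tfrac12\{S_\fn+\omega,S_\fn+\omega\}=Q\omega+\tfrac12\{\omega,\omega\}.
\]
For $j\leq2d$ the coefficient of $\eps^j$ on the right vanishes by \eqref{eq:CE}, and the higher powers of $\eps$ are zero. So $\Pi_d$ is a master function. Next, $\Delta\omega=0$ because $\Delta H_a=0$. Also $\Delta S_\fn=0$, because $Q(b^a)$ involves only variables of lower level than $b^a$.

We now compute $\gamma(\Pi_d)$ for $\gamma\in\cG_{N,l}^*$. Consider a nonzero term of \eqref{eq:operation} in which $s$ vertices carry $S_\fn$ and the others carry $\omega$. The function $S_\fn$ is linear in $b^*$ and quadratic in $b$, and all valences are at least three. So the edges remove at least $2s$ variables $b$. Each is paired with a variable $b^*$, of which there are only $s$. Hence $s=0$ and
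\begin{equation}\label{eq:value}
\gamma(\Pi_d)=(\eta^*)^{2N}\gamma(\omega),
\end{equation}
where all edges act on the variables $x,x^*$.

Let $I\subset\hO$ be the ideal generated by $\eta$ and all the variables $x,x^*,b^*,\theta^*$. By \eqref{eq:Q}, $Q_{\Pi_d}$ sends these generators to the derivatives of $\Pi_d$ with respect to $\eta^*,x^*,x,b,\theta$. These derivatives lie in $I$, since $S_\fn$ is linear in $b^*$ and $\omega$ is at least cubic in $x,x^*$. So $I$ is a differential ideal, and we have a morphism of complexes
\[
(\hO,Q_{\Pi_d})\longrightarrow\big(\kk[[b,\theta,\eta^*]],\,(\eta^*)^2Q\big).
\]
By \eqref{eq:value} it sends $\gamma(\Pi_d)$ to
\[
(\eta^*)^{2N}\,\eps^{2(l-N)}\,c_\gamma .
\]

Let $\gamma=\sum\gamma_{N,l}$ be a sum of cocycles with $l-N\leq d$, and suppose $\gamma(\Pi_d)$ is a coboundary. Then so is its image. Different pairs $(N,l)$ give different orders in $\eta^*$ and $\theta$, and $\eps^{2(l-N)}\neq0$. Extract the coefficient of $(\eta^*)^{2N}$ times a monomial occurring in $\eps^{2(l-N)}$. We find that $c_{\gamma_{N,l}}$ lies in $Q(\kk[[b]])$, and hence in $Q(\kk[b])$ since $Q$ is homogeneous. By Lemma \ref{lem:cycle}, each $\gamma_{N,l}$ is a coboundary.
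\end{proof}

\begin{remark}
Disconnected graphs are allowed in Theorem \ref{thm:main}. So the classes of connected cocycles satisfy no polynomial relation on all finite dimensional structures beyond those which hold in the graph complex. Moreover, exchanging a variable with its conjugate changes neither $\Delta$ nor \eqref{eq:operation}. If we forget the $\mathbb Z$-grading, $\Pi_d$ may therefore be read as an even, divergence-free, self-commuting polyvector field on an ordinary affine space.
\end{remark}

\section{The action of the Grothendieck--Teichm\"uller group}

\begin{corollary}\label{cor:faithful}
If $\exp\gamma\in\GRT$ fixes the gauge class of $t\Pi_d$, then the class of $\gamma$ vanishes in all weights $g\leq d+1$. In particular, $\GRT$ acts faithfully on the gauge classes of finite dimensional homotopy Poisson structures.
\end{corollary}

\begin{proof}
Suppose the least weight $g$ in which the class of $\gamma$ is nonzero is at most $d+1$. Choose a representative without terms of lower weight. By \eqref{eq:flow}, $\exp\gamma$ sends $t\Pi_d$ to
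\[
t\Pi_d+t^{g+1}\gamma_g(\Pi_d)+O(t^{g+2}).
\]
Connected graphs span a direct summand of the graph complex, so $\gamma_g$ is nonzero in $H^{g+1,2g}$. By Theorem \ref{thm:main}, $\gamma_g(\Pi_d)$ is nonzero in $H(\Pi_d)$. This contradicts Lemma \ref{lem:leading}.
\end{proof}

\begin{corollary}
Two stable formality morphisms which give equivalent quantizations of $t\Pi_d$ for every $d$ are homotopic.
\end{corollary}

\begin{proof}
By Section \ref{sec:formality} they differ by an element of $\GRT$ which fixes the gauge class of every $t\Pi_d$.
\end{proof}

Merkulov and Willwacher \cite{MW} lift the action of $\GRT$ to gauge classes of solutions of \eqref{eq:QME}, that is, of Maurer--Cartan elements of $(t\cO[[\hbar,t]],\hbar\Delta)$. Modulo $\hbar$ their action is the one considered above.

\begin{corollary}
The action of $\GRT$ on gauge classes of finite dimensional solutions of the quantum master equation is faithful.
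\end{corollary}

\begin{proof}
Each $t\Pi_d$ solves \eqref{eq:QME}, being strictly unimodular. A quantum gauge equivalence reduces to a classical one modulo $\hbar$, so Corollary \ref{cor:faithful} applies.
\end{proof}

\section{Higher anomalies}

\begin{definition}
A master function $S_0$ is \emph{quantizable to $r$ loops} if there are even $S_1,\dots,S_r\in\hO$ such that $S=S_0+\hbar S_1+\cdots+\hbar^rS_r$ satisfies \eqref{eq:QME} modulo $\hbar^{r+1}$.
\end{definition}

For $r=1$ the condition is $\Delta S_0+\{S_0,S_1\}=0$. It says that $(Q_{S_0},2S_1)$ is a unimodular $L_\infty$-structure in the sense of \cite{Gra}.

Fix $r\geq2$. Take odd variables $\theta_1,\dots,\theta_{4r-2}$ and $c$, together with their conjugates, and put
\[
\eps=\sum_{i=1}^{2r-1}\theta_{2i-1}\theta_{2i},\qquad W=\eps^2,\qquad E=\sum_{i=1}^{4r-2}\theta_i\theta_i^*,\qquad H=W^{r-1}E .
\]
Then $H\neq0$, while $W^r=0$.

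\begin{thm}\label{thm:anomaly}
The polynomial $S_0=W+cH$ is a master function. It is quantizable to $r-1$ loops, and in particular its $L_\infty$-algebra is unimodular. It is not quantizable to $r$ loops.
\end{thm}

\begin{proof}
Let $D=\hbar\Delta+\{W,-\}$. For an even polynomial $f(\theta)$, homogeneous of order $k$, we have
\[
\Delta(fE)=\sum_i\frac{\partial(f\theta_i)}{\partial\theta_i}=(4r-2-k)f,\qquad
\{W,fE\}=\Delta(WfE)-W\Delta(fE)=-4Wf .
\]
Hence, for scalars $a_0,\dots,a_{r-1}$, and with $a_r=0$,
\begin{equation}\label{eq:zigzag}
D\sum_{j=0}^{r-1}a_j\hbar^jW^{r-1-j}E=\sum_{j=0}^{r-1}\big((4j+2)a_j-4a_{j+1}\big)\hbar^{j+1}W^{r-1-j}.
\end{equation}
There is no term of order zero in $\hbar$ because $W^r=0$.

Let $H_\hbar$ be the sum on the left of \eqref{eq:zigzag}, with $a_0=1$ and $a_{j+1}=(j+\frac12)a_j$ for $j\leq r-2$. Put $S=W+cH_\hbar$. Since $c^2=0$ and $c^*$ does not occur,
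\[
\hbar\Delta S+\tfrac12\{S,S\}=-c\,DH_\hbar=-(4r-2)\,a_{r-1}\hbar^rc .
\]
So $S_0$ is a master function and is quantizable to $r-1$ loops.

It remains to show that no other choice of corrections does better. Suppose that $S=S_0+\hbar S_1+\cdots+\hbar^rS_r$ solves \eqref{eq:QME} modulo $\hbar^{r+1}$. Constant terms are irrelevant, so assume that all $S_j$ vanish at the origin. Put
\[
\rho=\exp(S_1+\hbar S_2+\cdots+\hbar^{r-1}S_r),\qquad T=\hbar\,e^{(S-W)/\hbar}=(\hbar+cH)\rho .
\]
Since $D=\hbar\,e^{-W/\hbar}\circ\Delta\circ e^{W/\hbar}$, we have
\[
DT=\hbar^{-1}\big(\hbar\Delta S+\tfrac12\{S,S\}\big)\,T\ \in\ \hbar^r(\hbar+cH)\,\hO[[\hbar]] .
\]
The operation of applying $\partial/\partial c$ and then setting $c^*=0$ anticommutes with $D$, because $(\partial/\partial c)^2=0$. It sends $T$ to a series $F$ in $\theta,\theta^*,\hbar$ with
\[
F\equiv H\cdot\rho|_{c=c^*=0}\pmod\hbar,\qquad DF\in(\hbar^{r+1},\hbar^rH).
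\]

Grade these series by giving $\theta_i$, $\theta_i^*$ and $\hbar$ the degrees $1$, $3$ and $4$. Then $D$ is homogeneous of degree zero, $H$ has degree $4r$, and the ideal $(\hbar^{r+1},\hbar^rH)$ lies in degrees above $4r$. Also $D$ lowers the order in $\theta^*$ by exactly one, and it commutes with the symplectic group $Sp$ which preserves $\eps$. Let $F_0$ be the $Sp$-invariant component of the part of $F$ which has degree $4r$ and is linear in $\theta^*$. Since $\rho$ has constant term $1$, we get
\[
DF_0=0,\qquad F_0\equiv H\pmod\hbar .
\]

By the Lefschetz decomposition, the standard representation of $Sp$ occurs exactly once in each of its nonzero odd exterior powers. So the invariant polynomials which are linear in $\theta^*$ are spanned by the $\eps^kE$. It follows that $F_0=\sum_{j=0}^{r-1}a_j\hbar^jW^{r-1-j}E$ with $a_0=1$. The powers $1,W,\dots,W^{r-1}$ are nonzero, so by \eqref{eq:zigzag} the equation $DF_0=0$ gives successively $a_{r-1}=0,\dots,a_0=0$. This is a contradiction.
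\end{proof}

\begin{remark}
The example respects the usual ghost number. Give $c$ and the $\theta_{2i-1}$ degree $1$, the $\theta_{2i}$ degree $-1$, and each $y^*$ degree $-1-\deg y$. Then $S_0$ and the corrections constructed above have degree zero. The only nonzero operations of the $L_\infty$-algebra are $\ell_3$ and $\ell_{4r-2}$.
\end{remark}

\end{document}
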